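\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dip}{\upsilon}
\newcommand{\ledot}{\,\cdot\,}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of inverse uniqueness]{A short proof of inverse uniqueness for the conservative Camassa--Holm spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse spectral theory, quadratic operator pencils, Phragm\'en--Lindel\"of principle}
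\subjclass[2020]{Primary 34A55, 34B07; Secondary 34B20, 30D20, 37K15}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eckhardt and Kostenko that the spectral measure determines both coefficients in the isospectral problem of the conservative Camassa--Holm flow. De Branges spaces and their ordering theorem are replaced by a Phragm\'en--Lindel\"of argument between two curves on which a real entire function has constant argument.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the inverse spectral problem for the equation
\begin{align}\label{eqnSP}
 -f'' + \frac{1}{4} f = z\,\omega f + z^2 \dip f
\end{align}
on the real line. The coefficients $\omega$ and $\dip$ are locally finite Borel measures, the first real-valued and the second non-negative, and $z\in\C$ is the spectral parameter. Interest in~\eqref{eqnSP} comes from its role as the isospectral problem for the two-component Camassa--Holm system \cite{clz06} and for conservative solutions of the Camassa--Holm equation \cite{EK14}. J.~Eckhardt and A.~Kostenko attached a spectral measure to~\eqref{eqnSP} and showed that, subject to a bounded type condition, it determines $\omega$ and $\dip$; see \cite[Theorem~6.4]{EK}. Our aim is to reprove this theorem, with unchanged hypotheses, by elementary function theory.

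The proof in \cite{EK} builds on the treatment of the case $\dip=0$ in \cite{Eck12} (for earlier left-definite results see \cite{BBW}). It realizes~\eqref{eqnSP} as a self-adjoint linear relation, constructs a spectral transform, embeds a chain of de Branges spaces into the $L^2$ space of the spectral measure, and describes the jumps and limits of this chain. Two such chains are then compared by de Branges' ordering theorem \cite[Theorem~35]{dB68}, a deep result whose proof requires Krein's theorem and a Carleman-type estimate for pairs of entire functions (see the exposition in \cite{Rom}). The later approach through indefinite strings \cite{EK16} relies on de Branges' inverse theorem for canonical systems, and hence on the ordering theorem as well.

For Schr\"odinger operators, a much shorter route is C.~Bennewitz's proof of the Borg--Marchenko theorem \cite{Ben01}, carried over to singular endpoints in \cite{KST, ET13b}. Given two equations with the same spectral data, one forms from their Weyl solutions the entire function $\tilde\phi\psi-\phi\tilde\psi$ and shows that it vanishes. We borrow this function, and the final step of the proof, from these works. However, their reason for its vanishing is the high energy asymptotics of solutions, and nothing comparable is available for~\eqref{eqnSP}.

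Our substitute is Theorem~\ref{thmKey}, which we have not found in the literature. It implies that $z(\tilde\phi\psi-\phi\tilde\psi)$ cannot have a multiple zero at the origin unless it vanishes identically, while the normalization of the solutions forces such a zero. For the proof, we write this function as a Herglotz--Nevanlinna function times $\sinh h$, a device reminiscent of the Marchenko--Ostrovskii representation of Hill discriminants \cite{MO}. A multiple zero then produces a domain in the upper half-plane in which $\im h$ violates the minimum principle. No operator theory, no Hilbert spaces of entire functions and no case distinctions concerning the supports of the coefficients are needed.

Sections~\ref{secDE} and~\ref{secSD} derive the required direct spectral theory from one integration by parts. These facts are known in substance from \cite{EK, KST}; we prove them so that no result of \cite{EK} has to be assumed. The new argument is in Section~\ref{secIST}.

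\subsection*{Notation}

We write $\C_+$ for the open upper half-plane and $z^\ast$ for the complex conjugate of $z$. An entire function is \emph{real} if it is real on $\R$. A \emph{Herglotz--Nevanlinna function} is an analytic function $m$ on $\C_+$ with $\im m\geq0$. It has a representation
\begin{align}\label{eqnHN}
 m(z) = a + bz + \int_\R \frac{1+\lambda z}{\lambda-z}\, d\nu(\lambda)
\end{align}
with $a\in\R$, $b\geq0$ and a finite non-negative measure $\nu$, which gives
\begin{align}\label{eqnHNest}
 |m(z)| \leq C\,\frac{1+|z|^2}{\im z}, \qquad \re m(\I y) = o(y) \quad\text{as } y\to\infty.
\end{align}
A quotient of two bounded analytic functions on $\C_+$ is said to be \emph{of bounded type}. Such quotients form a field which contains all Herglotz--Nevanlinna functions. For these classical facts, as well as for Blaschke products and the Stieltjes inversion formula, we refer to \cite[Chapters~5 and~6]{RR}.

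\section{The differential equation}\label{secDE}

Along with~\eqref{eqnSP}, we consider the inhomogeneous equation
\begin{align}\label{eqnInho}
 -f'' + \frac{1}{4} f = z\,\omega f + z^2 \dip f + \chi,
\end{align}
where $\chi$ is a real linear combination of finitely many Dirac measures. A solution is a locally absolutely continuous function $f$ that satisfies the equation in the sense of distributions. Its derivative is then locally of bounded variation and will be taken left-continuous. We use the standard theory of measure differential equations \cite{Ben89, ET13a}: initial value problems for~\eqref{eqnSP} are uniquely solvable; $f(x)$ and $f'(x)$ are analytic in $z$ whenever the initial values are; and the Wronskian $W(f,g)=fg'-f'g$ of two solutions of~\eqref{eqnSP} is independent of $x$.

For a solution $f$ and an interval $J$, we put
\begin{align}
 \|f\|_J^2 = \int_J \Bigl(|f'|^2 + \frac{1}{4}|f|^2\Bigr) dx + |z|^2 \int_J |f|^2 d\dip.
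\end{align}
As in \cite{EK}, we say that $f$ \emph{lies in $\cH$ near $\pm\infty$} if $\|f\|_J$ is finite for a half-line $J$ extending to $\pm\infty$.

\begin{lemma}\label{lemEnergy}
If $f$ solves~\eqref{eqnInho} and $a<b$, then
\begin{align}\label{eqnEnergy}
 \im z\, \|f\|_{[a,b)}^2 = \im\bigl(z f f'^\ast\bigr)\Big|_a^b + \im\biggl(z\int_{[a,b)} f\, d\chi\biggr).
\end{align}
If in addition $\|f\|_\R$ is finite, then
\begin{align}\label{eqnEnergyR}
 \im z\, \|f\|_\R^2 = \im\biggl(z\int_\R f\, d\chi\biggr).
\end{align}
\end{lemma}

\begin{proof}
Integrating $f^\ast$ against~\eqref{eqnInho} by parts gives
\begin{align*}
 \int_a^b \Bigl(|f'|^2 + \frac{1}{4}|f|^2\Bigr) dx = f^\ast f'\Big|_a^b + \int_{[a,b)} |f|^2\, d(z\,\omega+z^2\dip) + \int_{[a,b)} f^\ast d\chi.
\end{align*}
Multiply by $-z^\ast$ and take imaginary parts to get~\eqref{eqnEnergy}. If $\|f\|_\R<\infty$, then $ff'^\ast$ is integrable on $\R$. Hence the boundary terms tend to zero along suitable sequences $a\to-\infty$ and $b\to\infty$.
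\end{proof}

In particular, for non-real $z$ no non-trivial solution of~\eqref{eqnSP} lies in $\cH$ near both endpoints.

\section{The spectral data}\label{secSD}

\subsection{The singular Weyl--Titchmarsh function}

By a \emph{real entire solution} we mean a family $\phi(z,\ledot)$, $z\in\C$, of non-trivial solutions of~\eqref{eqnSP} such that $\phi(\ledot,x)$ and $\phi'(\ledot,x)$ are real entire for all $x\in\R$. From now on we make the standing assumption of \cite[Hypothesis~5.7]{EK}.

\begin{hypothesis}\label{hypPhi}
Equation~\eqref{eqnSP} has a real entire solution $\phi$ with $\phi(0,x)=\E^{-x/2}$ which, for each $z\in\C$, lies in $\cH$ near $+\infty$.
\end{hypothesis}

We also fix a real entire solution $\theta$ with
\begin{align}\label{eqnTheta}
 W(\phi,\theta)=1, \qquad \theta(0,x)=\E^{x/2}.
\end{align}
To obtain one, note that $\phi(\ledot,0)$ and $\phi'(\ledot,0)$ have no common zeros. Hence there are entire functions $\alpha$, $\beta$ with $\phi(\ledot,0)\beta-\phi'(\ledot,0)\alpha=1$; see \cite[Theorem~15.15]{Rud}. After symmetrizing they are real. Take them as initial values at $x=0$ and add a suitable real multiple of $\phi$ to the resulting solution.

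\begin{lemma}\label{lemM}
For each $z\in\C\backslash\R$ there is exactly one number $M(z)$ such that
\begin{align}\label{eqnPsi}
 \psi(z,\ledot) = \theta(z,\ledot) + M(z)\phi(z,\ledot)
\end{align}
lies in $\cH$ near $-\infty$. The function $M$ is analytic and satisfies $M(z^\ast)=M(z)^\ast$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\phi(z,\ledot)$ does not lie in $\cH$ near $-\infty$. By complex conjugation, it remains to prove existence and analyticity on $\C_+$. For $n\in\N$, let $f_n$ be the solution of~\eqref{eqnSP} with $f_n(-n)=0$ and $f_n'(-n)=1$. By~\eqref{eqnEnergy},
\begin{align*}
 |zf_n(0)+\I f_n'(0)|^2 = |zf_n(0)|^2 + |f_n'(0)|^2 + 2\im z\, \|f_n\|_{[-n,0)}^2 > 0.
\end{align*}
Divide $f_n$ by $zf_n(0)+\I f_n'(0)$, so that the three terms in the middle add up to one. By Montel's theorem, the values $f_n(0)$ and $f_n'(0)$ then converge locally uniformly on $\C_+$ along a subsequence. The limits are the initial values of a solution $f$ with $zf(0)+\I f'(0)=1$ and $2\im z\,\|f\|^2_{(-\infty,0)}\leq1$. This solution cannot be a multiple of $\phi$, so $M=W(f,\theta)/W(\phi,f)$ is as required.
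\end{proof}

The function $M$ is the \emph{singular Weyl--Titchmarsh function} of \cite{EK}.

\begin{lemma}\label{lemGreen}
For $x\in\R$, let $G(z,x)=\phi(z,x)\psi(z,x)$.
\begin{enumerate}[label=(\roman*), ref=(\roman*), leftmargin=*, widest=iii]
\item\label{itG1} The function $zG(z,x)$ maps $\C_+$ into $\C_+$. In particular, $\phi(\ledot,x)$ has only real zeros.
\item\label{itG2} The function $(G(z,x)-1)/z$ is a Herglotz--Nevanlinna function.
\item\label{itG3} The quotient $\phi(\ledot,x)/\phi(\ledot,c)$ is of bounded type for every $c\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\C_+$ and $g_x(s)=\phi(z,\max(x,s))\,\psi(z,\min(x,s))$. Since $W(\phi,\psi)=1$, the function $g_x$ solves~\eqref{eqnInho} with $\chi=\delta_x$, and $0<\|g_x\|_\R<\infty$. Writing $G=G(z,x)=g_x(x)$, we get from~\eqref{eqnEnergyR} that $\im(zG)=\im z\,\|g_x\|_\R^2$, which proves~\ref{itG1}. Moreover, $|G|^2\leq\int_\R|g_xg_x'|\,ds\leq\|g_x\|_\R^2$, so that
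\begin{align*}
 |z|^2 \im\frac{G-1}{z} = \im(zG) - 2\im z\,\re G + \im z \geq \im z\,|G-1|^2.
\end{align*}
This proves~\ref{itG2}. For~\ref{itG3} we may assume $x\geq c$. Applying~\eqref{eqnEnergyR} to $g_x+g_c$ shows that
\begin{align*}
 z\bigl(G(z,x) + 2\phi(z,x)\psi(z,c) + G(z,c)\bigr)
\end{align*}
is a Herglotz--Nevanlinna function. By~\ref{itG1}, the product $\phi(\ledot,x)\psi(\ledot,c)$ is therefore of bounded type, and so is its quotient by $G(\ledot,c)$.
\end{proof}

\subsection{The spectral measure}

The \emph{spectral measure} $\mu$ associated with $\phi$ is defined in \cite[Subsection~5.4]{EK} by
\begin{align}\label{eqnMu}
 \mu([\lambda_1,\lambda_2)) = \lim_{\delta\downarrow0}\lim_{\varepsilon\downarrow0} \frac{1}{\pi} \int_{\lambda_1-\delta}^{\lambda_2-\delta} \im\biggl(\frac{M(\lambda+\I\varepsilon)}{\lambda+\I\varepsilon}\biggr) d\lambda, \qquad \lambda_1<\lambda_2.
\end{align}
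We only need to know that it determines the singularities of $M(z)/z$.

\begin{lemma}\label{lemMu}
Formula~\eqref{eqnMu} defines a non-negative Borel measure. For every $\lambda_0\in\R$ and every sufficiently small open disc $B$ centered at $\lambda_0$, the function
\begin{align}\label{eqnMloc}
 \frac{M(z)}{z} - \int_{B\cap\R} \frac{d\mu(\lambda)}{\lambda-z}
\end{align}
extends analytically to $B$ and is real on $B\cap\R$.
\end{lemma}

\begin{proof}
Choose $x$ such that $p=\phi(\ledot,x)$ does not vanish at $\lambda_0$, and take $B$ so small that $p$ has no zeros in its closure. We have
\begin{align*}
 p(z)^2\, \frac{M(z)}{z} = \frac{G(z,x)-1}{z} - \frac{\phi(z,x)\theta(z,x)-1}{z},
\end{align*}
and the last term is entire because $\phi(0,x)\theta(0,x)=1$. By Lemma~\ref{lemGreen}\,\ref{itG2} and~\eqref{eqnHN}, the right-hand side equals $\int_{B\cap\R}(\lambda-z)^{-1}d\rho(\lambda)$ up to a function analytic in $B$, with a finite non-negative measure $\rho$. Since $(p(z)^{-2}-p(\lambda)^{-2})/(\lambda-z)$ is analytic in $z\in B$, the function~\eqref{eqnMloc} with $p^{-2}\rho$ in place of $\mu$ is analytic in $B$. By symmetry, it is real on $B\cap\R$. Stieltjes inversion now shows that the limit in~\eqref{eqnMu} exists for small intervals and agrees with $p^{-2}\rho$ in $B\cap\R$. These local measures therefore fit together, and~\eqref{eqnMu} holds for all bounded intervals by additivity.
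\end{proof}

\section{Inverse spectral theory}\label{secIST}

\subsection{A uniqueness theorem for analytic functions}

Let $F$ be an analytic function of bounded type without zeros in $\C_+$. After cancelling a common Blaschke product, we have $F=F_1/F_2$ with $0<|F_j|\leq1$. The functions $-\I\log F_j$ are Herglotz--Nevanlinna functions with real parts $\arg F_j$. Hence~\eqref{eqnHNest} shows that every continuous argument $v$ of $F$ satisfies
\begin{align}\label{eqnGrowth}
 |v(z)| \leq C\,\frac{1+|z|^2}{\im z} \quad\text{on } \C_+, \qquad v(\I y)=o(y) \quad\text{as } y\to\infty.
\end{align}
These bounds suffice for the following version of the classical Phragm\'en--Lindel\"of principle in a half-plane.

\begin{lemma}\label{lemPL}
Let $w\geq0$ be continuous and subharmonic on $\C$ and zero outside $\C_+$. If $w$ satisfies the bounds~\eqref{eqnGrowth}, then $w$ vanishes identically.
\end{lemma}

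\begin{proof}
On the half-disc $\{z\in\C_+ : |z|<r\}$, the function $w$ is majorized by the Poisson integral of the odd extension of its values on the semicircle:
\begin{align*}
 w(z) \leq \frac{1}{2\pi}\int_0^\pi \frac{(r^2-|z|^2)\, 4r \im z\, \sin\vartheta}{|r\E^{\I\vartheta}-z|^2\, |r\E^{-\I\vartheta}-z|^2}\, w(r\E^{\I\vartheta})\, d\vartheta.
\end{align*}
Letting $r\to\infty$, we obtain
\begin{align}\label{eqnBeta}
 w(z)\leq \beta \im z, \qquad \beta = \liminf_{r\to\infty} \frac{2}{\pi r}\int_0^\pi w(r\E^{\I\vartheta})\sin\vartheta\, d\vartheta,
\end{align}
and $\beta$ is finite by the first bound in~\eqref{eqnGrowth}. Let $\varepsilon>0$. By the second bound, $w(z)-\varepsilon\im z$ is at most some constant $K$ on the real axis and on the positive imaginary axis. A subharmonic function of at most linear growth in a quadrant obeys the maximum principle \cite[Lecture~7]{Lev}, so $w(z)\leq\varepsilon\im z+K$ on all of $\C_+$. Inserting this into~\eqref{eqnBeta} gives $\beta\leq\varepsilon$. Thus $\beta=0$.
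\end{proof}

The next result is the heart of the proof.

\begin{theorem}\label{thmKey}
Let $f$ and $g$ be analytic functions on $\C_+$ such that
\begin{enumerate}[label=(\roman*), ref=(\roman*), leftmargin=*, widest=iii]
\item\label{itK1} the product $fg$ takes no values in $[0,\infty)$;
\item\label{itK2} the quotient $f/g$ is of bounded type;
\item\label{itK3} the difference $f-g$ extends to a real entire function $\Delta$ which satisfies $\Delta(0)=\Delta'(0)=0$.
\end{enumerate}
Then $f=g$.
\end{theorem}

\begin{proof}
By~\ref{itK1}, the product $fg$ has an analytic square root $S$ with values in $\C_+$. We can thus write $f=S\E^{-h}$ and $g=S\E^{h}$ with an analytic function $h=u+\I v$, and obtain
\begin{align}\label{eqnSinh}
 \sinh h = \Delta T, \qquad\text{where } T=-\frac{1}{2S} \text{ maps } \C_+ \text{ into } \C_+.
\end{align}
Since $2v$ is an argument of $g/f$, the function $v$ satisfies~\eqref{eqnGrowth} by~\ref{itK2}. Assume that $\Delta$ does not vanish identically.

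\emph{Step 1: Behavior near the origin.}
Interchanging $f$ and $g$ if necessary, we may suppose that the first non-zero Taylor coefficient of $\Delta$ is positive. Then $\Delta=\zeta^n$ near the origin, where $n\geq2$ and $\zeta$ maps a neighborhood $U$ of the origin conformally onto a disc centered at $\zeta(0)=0$, preserving the real axis and the upper half-plane. For $0<\alpha<2\pi$, let $\gamma_\alpha\subset U\cap\C_+$ be the arc on which $\arg\zeta=\alpha/n$. It approaches the origin non-tangentially, and $\Delta$ has argument $\alpha$ on it.

By~\eqref{eqnHNest} and~\ref{itK3}, the product $\Delta T$ tends to zero as $z\to0$ non-tangentially. As $|\sinh h|^2=\sinh^2u+\sin^2v$ and truncated sectors are connected, $h$ has a non-tangential limit $\I k\pi$ with an integer $k$. Replacing $h$ by $(-1)^k(h-\I k\pi)$ preserves~\eqref{eqnSinh} and~\eqref{eqnGrowth}, so we may assume that this limit is zero.

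Pick $z_0\in\gamma_\pi$ with $|v(z_0)|<\pi/2$. At this point $\Delta$ is negative, so that $\cosh u\sin v=\im(\Delta T)<0$ and hence $v(z_0)<0$. Since $\Delta$ has at most countably many critical values, we can fix $\delta$ with
\begin{align}\label{eqnDelta}
 0<\delta<-v(z_0)<\pi/2
\end{align}
such that the two open rays $\{t\E^{\pm\I\delta} : t>0\}$ contain none of them.

\emph{Step 2: Two curves to infinity.}
Continue $\gamma_\delta$ and $\gamma_{2\pi-\delta}$ to maximal curves $\Gamma_+$ and $\Gamma_-$, respectively, with
\begin{align*}
 \Delta(\Gamma_\pm(t)) = t\E^{\pm\I\delta}, \qquad 0<t<t_\pm\leq\infty.
\end{align*}
Then $\Gamma_\pm(t)\to\infty$ as $t\to t_\pm$. Indeed, a finite accumulation point would force $t_\pm<\infty$ and be mapped to $t_\pm\E^{\pm\I\delta}$. It would thus be non-critical, and the local inverse of $\Delta$ there would extend the curve. The values of $\Delta$ show that the two curves are simple and disjoint, and that they meet $U$ only in their initial arcs. They stay in $\C_+$ because $\Delta$ is real on $\R$.

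Together with $0$ and $\infty$, these curves form a Jordan curve on the Riemann sphere. One of its complementary components contains the lower half-plane and $\R\backslash\{0\}$; let $D\subset\C_+$ be the other one. The curve cuts $U$ into two sectors, and the origin is a boundary point of both components. Hence $D\cap U$ is the sector $\delta<n\arg\zeta<2\pi-\delta$. In particular, $z_0\in D$, and $v(z)\to0$ as $z\to0$ within $D$.

\emph{Step 3: The minimum principle.}
On $\Gamma_\pm$, equation~\eqref{eqnSinh} gives
\begin{align*}
 0 < \im\bigl(\E^{\mp\I\delta}\sinh h\bigr) = \cos\delta\,\cosh u\,\sin v \mp \sin\delta\,\sinh u\,\cos v.
\end{align*}
For $v=-\delta$, the right-hand side would equal $-\E^{\pm u}\sin\delta\cos\delta$, which is negative. So $v$ omits the value $-\delta$ on both curves. Since $v$ tends to zero at their starting point, we have $v>-\delta$ on $\Gamma_+\cup\Gamma_-$. Consequently, the function
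\begin{align*}
 w = \begin{cases} \max(-v-\delta,0) & \text{in } D, \\ 0 & \text{in } \C\backslash D, \end{cases}
\end{align*}
vanishes near every finite boundary point of $D$, and is therefore continuous and subharmonic on $\C$. As $w\leq|v|$ on $\C_+$, Lemma~\ref{lemPL} shows that $w$ vanishes identically. But $w(z_0)>0$ by~\eqref{eqnDelta}, a contradiction.
\end{proof}

\begin{remark}
The pair $f(z)=z\E^{z}$, $g(z)=z\E^{-z}$ shows that~\ref{itK2} cannot be dropped, and the pair $f(z)=2z$, $g(z)=z$ shows that a simple zero in~\ref{itK3} is not enough.
\end{remark}

\subsection{Uniqueness of the coefficients}

Consider now a second equation~\eqref{eqnSP} with coefficients $\tilde\omega$ and $\tilde\dip$, and mark everything that belongs to it with a tilde. The following is \cite[Theorem~6.4]{EK}.

\begin{theorem}\label{thmMain}
Let both equations satisfy Hypothesis~\ref{hypPhi}, and let $\tilde\phi(\ledot,c)/\phi(\ledot,c)$ be of bounded type in $\C_+$ for some $c\in\R$. Then $\mu=\tilde\mu$ implies $\omega=\tilde\omega$ and $\dip=\tilde\dip$.
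\end{theorem}

\begin{proof}
Fix $x\in\R$ and suppress it from the notation. We apply Theorem~\ref{thmKey} to
\begin{align*}
 f = z\,\tilde\phi\,\psi, \qquad g = z\,\phi\,\tilde\psi.
\end{align*}
The product $fg=(zG)(z\tilde G)$ omits $[0,\infty)$, because both factors lie in $\C_+$ by Lemma~\ref{lemGreen}\,\ref{itG1}. By Lemma~\ref{lemGreen}\,\ref{itG3}, our assumption at $c$ carries over to $x$, so that
\begin{align}\label{eqnQuot}
 \frac{f}{g} = \biggl(\frac{\tilde\phi}{\phi}\biggr)^{2}\, \frac{zG}{z\tilde G}
\end{align}
is of bounded type. Finally,
\begin{align*}
 f-g = z\bigl(\tilde\phi\,\theta-\phi\,\tilde\theta\bigr) + z^2\, \phi\,\tilde\phi\; \frac{M-\tilde M}{z}.
\end{align*}
The last fraction extends to a real entire function by Lemma~\ref{lemMu}, since $\mu=\tilde\mu$. The real entire function in parentheses vanishes at $z=0$ by Hypothesis~\ref{hypPhi} and~\eqref{eqnTheta}. Thus all three conditions hold, and $f=g$.

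Now set $z=\I$ and let $x$ vary. The solutions $\phi$ and $\tilde\phi$ have no zeros, and we have shown that $\psi/\phi=\tilde\psi/\tilde\phi$ on $\R$. Both Wronskians equal one, so differentiation yields $\phi^{-2}=\tilde\phi^{-2}$. By continuity, $\tilde\phi=\pm\phi$ with a constant sign. The nowhere vanishing function $\phi(\I,\ledot)$ thus solves both equations, which gives $\I\omega-\dip=\I\tilde\omega-\tilde\dip$. Comparing real and imaginary parts completes the proof.
\end{proof}

The same argument covers \cite[Corollary~6.5]{EK}, which is derived there from a variant of the ordering theorem. That result assumes that $z\phi(z,c)-\I\phi'(z,c)$ and its counterpart have exponential type zero at points in the supports of the coefficients. This implies the assumption below.

\begin{corollary}
Let both equations satisfy Hypothesis~\ref{hypPhi}, and let $\phi(\ledot,c)$ and $\tilde\phi(\ledot,\tilde c)$ be of exponential type zero for some $c$, $\tilde c\in\R$. Then $\mu=\tilde\mu$ implies $\omega=\tilde\omega$ and $\dip=\tilde\dip$.
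\end{corollary}

\begin{proof}
Condition~\ref{itK2} entered the proof of Theorem~\ref{thmKey} only through the bounds~\eqref{eqnGrowth} for the argument of $f/g$. By~\eqref{eqnQuot} and Lemma~\ref{lemGreen}, it therefore suffices to verify these bounds for the argument of $p=\phi(\ledot,c)/\phi(0,c)$; the function $\tilde\phi(\ledot,\tilde c)$ is treated in the same way.

For $r>0$, write $p=p_rq_r$, where $q_r$ is the product of the factors $1-z/\lambda$ over all zeros $\lambda$ of $p$ with $|\lambda|\leq2r$. These zeros are real, and by Jensen's formula there are $o(r)$ of them. Hence $\arg q_r=o(r)$ uniformly on $\C_+$. Since $|q_r|\geq1$ on the circle $|z|=4r$, we have $\log|p_r|\leq o(r)$ inside it. As $p_r(0)=1$ and $p_r$ has no zeros in $|z|\leq2r$, the Borel--Carath\'eodory inequality gives $\log p_r=o(r)$ uniformly for $|z|\leq r$. Thus $\arg p$ is bounded on bounded subsets of $\C_+$ and is $o(|z|)$ at infinity, which implies~\eqref{eqnGrowth}.
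\end{proof}

The uniqueness theorem for the Weyl--Titchmarsh functions on a semi-axis, \cite[Theorem~6.6]{EK}, is obtained there by a short reduction to Theorem~\ref{thmMain}. It therefore becomes independent of de Branges' theory as well.

\begin{thebibliography}{99}

\bibitem{Ben89}
C.~Bennewitz, \emph{Spectral asymptotics for Sturm--Liouville equations}, Proc. London Math. Soc. (3) \textbf{59} (1989), 294--338.

\bibitem{Ben01}
C.~Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{BBW}
C.~Bennewitz, B.~M.~Brown and R.~Weikard, \emph{Inverse spectral and scattering theory for the half-line left-definite Sturm--Liouville problem}, SIAM J. Math. Anal. \textbf{40} (2008/09), 2105--2131.

\bibitem{dB68}
L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{clz06}
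M.~Chen, S.-Q.~Liu and Y.~Zhang, \emph{A two-component generalization of the Camassa--Holm equation and its solutions}, Lett. Math. Phys. \textbf{75} (2006), 1--15.

\bibitem{Eck12}
J.~Eckhardt, \emph{Direct and inverse spectral theory of singular left-definite Sturm--Liouville operators}, J. Differential Equations \textbf{253} (2012), 604--634.

\bibitem{EK14}
J.~Eckhardt and A.~Kostenko, \emph{An isospectral problem for global conservative multi-peakon solutions of the Camassa--Holm equation}, Comm. Math. Phys. \textbf{329} (2014), 893--918.

\bibitem{EK}
J.~Eckhardt and A.~Kostenko, \emph{Quadratic operator pencils associated with the conservative Camassa--Holm flow}, arXiv:1406.3703.

\bibitem{EK16}
J.~Eckhardt and A.~Kostenko, \emph{The inverse spectral problem for indefinite strings}, Invent. Math. \textbf{204} (2016), 939--977.

\bibitem{ET13a}
J.~Eckhardt and G.~Teschl, \emph{Sturm--Liouville operators with measure-valued coefficients}, J. Anal. Math. \textbf{120} (2013), 151--224.

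\bibitem{ET13b}
J.~Eckhardt and G.~Teschl, \emph{Uniqueness results for Schr\"odinger operators on the line with purely discrete spectra}, arXiv:1110.2453.

\bibitem{KST}
A.~Kostenko, A.~Sakhnovich and G.~Teschl, \emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. IMRN \textbf{2012}, 1699--1747.

\bibitem{Lev}
B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{MO}
V.~A.~Marchenko and I.~V.~Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. \textbf{26} (1975), 493--554.

\bibitem{Rom}
R.~Romanov, \emph{Canonical systems and de Branges spaces}, arXiv:1408.6022.

\bibitem{RR}
M.~Rosenblum and J.~Rovnyak, \emph{Topics in Hardy Classes and Univalent Functions}, Birkh\"auser, Basel, 1994.

\bibitem{Rud}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

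\end{thebibliography}

\end{document}
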